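# Optimal Laguerre Approximation of Beta-Jacobi Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a β-Jacobi ensemble of $n$ points with parameters $a_1\le a_2$. Its linear rescaling is known to approach a β-Laguerre ensemble in total variation when $na_1=o(a_2)$, and that condition is sharp. We construct an explicit increasing function which, applied to each point, makes the distance at most $C_\beta\,na_1/a_2^2$. For large $n$, no increasing function improves this bound by more than a constant factor. Hence a Laguerre approximation through a monotone change of scale exists if and only if $n=o(a_1+a_2)$. As an application we obtain the lower soft edge limit in a regime close to the hard edge.

## 1 Introduction

Fix $\beta>0$ and an integer $n\ge2$. Put
$$\theta=\beta/2,\qquad \eta=1-\theta,\qquad N=\theta n,\qquad p=1+\theta(n-1).$$
For $a_1,a_2>\theta(n-1)$, the beta-Jacobi ensemble is the random vector $\lambda\in(0,1)^n$ with density proportional to
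$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{a_1-p}(1-\lambda_i)^{a_2-p}.\tag{1.1}$$
For $a>\theta(n-1)$, the beta-Laguerre ensemble $\mu\in(0,\infty)^n$ has density proportional to
$$\prod_{i<j}|\mu_i-\mu_j|^\beta\prod_i\mu_i^{a-p}e^{-\mu_i/2}.\tag{1.2}$$
We take $a=a_1$ unless stated otherwise. For $\beta=1,2,4$ these are the eigenvalue laws of MANOVA and Wishart matrices, and for every $\beta$ they describe log gases [9]. We write $\mathcal L(Z)$ for the law of $Z$, and $\|P-Q\|=2\sup_B|P(B)-Q(B)|$. A function of one variable acts on vectors coordinatewise. The constants $C,c>0$ depend only on $\beta$.

Jiang [11] proved that $\|\mathcal L(2a_2\lambda)-\mathcal L(\mu)\|\to0$ when
$$n\to\infty,\qquad n,\,a_1=o(\sqrt{a_2}),\qquad N/a_1\to\gamma\in(0,1],$$
and deduced bulk and edge limit theorems. The strongest later result known to us is due to Ma and Shen [16], who built on [12]. They showed that $\|\mathcal L(2(a_1+a_2)\lambda)-\mathcal L(\mu)\|$ tends to zero if $na_1=o(a_2)$, and stays away from zero if $na_1/a_2$ has a positive limit. Since $a_1>\theta(n-1)$, both approximations require $n=o(\sqrt{a_2})$. Other methods cover wider ranges for particular statistics, such as the empirical measure [6, 17], linear statistics [8] and extreme eigenvalues [7, 10], but they do not compare the joint laws.

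We show that the barrier at $\sqrt{a_2}$ disappears if the rescaling is allowed to be nonlinear. Set
$$\hat a_i=a_i-\eta/3,\qquad A=\hat a_1+\hat a_2,$$
and suppose that $\hat a_1>0$ and $\hat a_2>N$. Define
$$\lambda_\pm=\frac{\big(\sqrt{\hat a_1(A-N)}\pm\sqrt{N\hat a_2}\,\big)^2}{A^2},\qquad \mu_\pm=2\big(\sqrt{\hat a_1}\pm\sqrt N\big)^2,\tag{1.3}$$
and let $T(x)$ be determined by
$$\int_{\mu_+}^{T(x)}\frac{\sqrt{|(t-\mu_-)(t-\mu_+)|}}{2t}\,dt=A\int_{\lambda_+}^{x}\frac{\sqrt{|(t-\lambda_-)(t-\lambda_+)|}}{t(1-t)}\,dt.\tag{1.4}$$
If $\hat a_1\ge N$, then on $[\lambda_-,\lambda_+]$ this is the quantile map from a Wachter law to a Marchenko–Pastur law.

**Theorem 1.** *Let $a_1\le a_2$, $\hat a_1>0$ and $\hat a_2>N$. Then (1.4) defines an increasing $C^1$ diffeomorphism $T:(0,1)\to(0,\infty)$, and*
$$\|\mathcal L(T\lambda)-\mathcal L(\mu)\|\le C\,\frac{na_1}{a_2^2}.$$

The condition $\hat a_1>0$ is automatic once $\beta n\ge1$. If $\hat a_2\le N$, then $na_1/a_2^2\ge c$ and a bound of this form is trivial. The next result shows that Theorem 1 is optimal.

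**Theorem 2.** *(i) There is $n_0=n_0(\beta)$ such that, for $n\ge n_0$, $a_1\le a_2$ and every strictly increasing $H:(0,1)\to\mathbb R$,*
$$\|\mathcal L(H\lambda)-\mathcal L(\mu)\|\ge c\,\frac{na_1}{a_2^2}.$$
*(ii) Let $n\to\infty$ and $a_1+a_2=O(n)$. For any strictly monotone functions $H_n$ and any Laguerre parameters $a=a(n)$, we have $\liminf\|\mathcal L(H_n\lambda)-\mathcal L(\mu)\|>0$.*

The vector $1-\lambda$ is a Jacobi ensemble with $a_1$ and $a_2$ exchanged, and $na_1/a_2^2\le n/a_2$ when $a_1\le a_2$. The two theorems therefore locate the threshold.

**Corollary 1.** *Let $n\to\infty$, with $a_1,a_2$ depending on $n$ in any way. There exist strictly monotone $H_n$ and Laguerre parameters $a(n)$ with $\|\mathcal L(H_n\lambda)-\mathcal L(\mu)\|\to0$ if and only if $n=o(a_1+a_2)$.*

Since $T$ preserves order, limit theorems for Laguerre order statistics pass to the Jacobi ensemble. Here is one example. Let $\mathrm{Airy}_\beta$ be the spectrum of the stochastic Airy operator [18], and put
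$$m=\frac{a_1}{\theta},\qquad \alpha_\pm=\frac{4(mn)^{2/3}}{|\sqrt m\pm\sqrt n|^{4/3}(\lambda_+-\lambda_-)}.$$

**Theorem 3.** *Let $n\to\infty$, $a_1\le a_2$ and $n=o(a_2)$. The point process $\{\alpha_+(\lambda_+-\lambda_i)\}$ converges in distribution to $\mathrm{Airy}_\beta$. If $m-n\to\infty$, so does $\{\alpha_-(\lambda_i-\lambda_-)\}$.*

**Remark 1.1.** When $a_1\asymp n$, as in [11], Theorem 1 extends the range from $n=o(\sqrt{a_2})$ to $n=o(a_2)$, with error of order $(n/a_2)^2$. It also allows $a_1$ to be as large as $a_2$. For the linear rescaling our method gives the bound $Cna_1/a_2$ (Remark 3.1), which adds a rate to the total variation convergence in [16].

**Remark 1.2.** Holcomb and Moreno Flores [10] treat the upper edge in Theorem 3, and the lower edge when $\liminf m/n>1$. They leave open the case $m-n\to\infty$, $m/n\to1$. For that case our input is the Laguerre theorem of Li, Valkó and Xu [15].

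We prove Theorem 1 by increasing the second parameter continuously to infinity while moving the points along a vector field. The idea of comparing β-ensembles through a map between their equilibrium measures is due to Shcherbina [19] and to Bekerman, Figalli and Guionnet [3]. They work with fixed potentials and soft edges. In their setting a factor of order one remains, which [3] removes by a correction depending on all coordinates. We show that here the coordinatewise map suffices, uniformly in the parameters. The estimates come from loop equations, as in [13], evaluated at real points beyond the wall at $1$. The shift by $\eta/3$ cancels the leading error term. The map $T$ refines Bartlett's transformation $-\log(1-x)$ [2]; see (3.2).

For Theorem 2, a second difference of the log-likelihood ratio eliminates all one-body terms. A combination of four such differences then isolates a cross-ratio, and no smoothness of $H$ is needed.

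We do not determine the best constants, or the optimal rate when $n<n_0$ or when $a$ is allowed to differ from $a_1$.

Section 2 contains estimates for the Jacobi ensemble. Theorem 1 is proved in Section 3, and Theorems 2 and 3 in Section 4. Section 5 collects the known facts we use.

## 2 Auxiliary Results on β-Jacobi Ensembles

Write $\xi[x,y]=(\xi(x)-\xi(y))/(x-y)$, with $\xi[x,x]=\xi'(x)$. For a probability density $f\propto\prod_{i<j}|x_i-x_j|^\beta\prod_i\omega(x_i)$, set
$$D\xi=\frac1f\sum_i\partial_i\big(\xi(x_i)f\big)=\sum_i\xi'(x_i)+\theta\sum_{i\ne j}\xi[x_i,x_j]+\sum_i\xi(x_i)(\log\omega)'(x_i).\tag{2.1}$$
Since $\beta>0$, the density is absolutely continuous across the diagonals. Hence
$$E(F\,D\xi)=-E\sum_i\xi(x_i)\,\partial_iF,\qquad\text{and in particular}\quad E\,D\xi=0,\tag{2.2}$$
provided the terms are integrable and the boundary terms vanish. This will be the case in each use.

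In Sections 2 and 3 the second Jacobi parameter is a variable $b$, and $(x_1,\dots,x_n)$ has the density $f_b$ given by (1.1) with $a_2=b$. Put
$$s=a_1+b,\qquad r=\sqrt{na_1}/s,\qquad \bar x=(a_1-p)/s.$$
We often assume
$$b\ge a_1\quad\text{and}\quad b\ge C_0n,\tag{2.3}$$
where $C_0=C_0(\beta)$ is sufficiently large. Note that $p\le Cn$ and $n\le Ca_1$, so $n/s$ and $p/s$ are at most $Cr$.

**Lemma 2.1.** *Assume (2.3).*

*(i) $E\sum_i x_i/(1-x_i)\le Csr^2$.*

*(ii) If $\phi\in C^1[0,1)$ and $|\phi'(x)|\le(|x-\bar x|+r)/(1-x)^2$, then $\operatorname{Var}\sum_i\phi(x_i)\le Cr^4$.*

**Proof.** The variables $y_i=x_i/(1-x_i)$ have a density of the above form with $\omega(y)=y^{a_1-p}(1+y)^{-s}$. It decays like $y_i^{p-2-b}$ in each variable, so the moments below are finite. With $\bar y=(a_1-p)/(b+p)$,
$$y(1+y)(\log\omega)'(y)=-(b+p)(y-\bar y).$$
If $|\xi'|\le\chi$ with $\chi$ convex, then $|\xi[y,y']|\le(\chi(y)+\chi(y'))/2$. The first two sums in (2.1) then total at most $p\sum_i\chi(y_i)$.

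Let $M_k=E\sum_i y_i^k$. Taking $\xi=y^k(1+y)$ and $\chi=\xi'$ in $E\,D\xi=0$ gives
$$(b-kp)M_k\le(a_1+(k-1)p)M_{k-1}.$$
Thus $M_k\le Cn(a_1/s)^k$ for $k=1,2,3$, which proves (i).

Next take $\xi=y^2(1+y)(y-\bar y)$ and $\chi=4(y^2+y^3+|\bar y|(y+y^2))$. Since $|\bar y|\le Ca_1/s$,
$$(b+p)\,E\sum_iy_i(y_i-\bar y)^2\le Cn^2(a_1/s)^2=Cs^2r^4 .$$
We have $x/(1-x)^3=y(1+y)^2$ and $(x-\bar x)/(1-x)=(y-\bar y)(b+p)/s$. Therefore
$$E\sum_i\frac{x_i\big((x_i-\bar x)^2+r^2\big)}{(1-x_i)^3}\le Csr^4 ,$$
and (ii) follows from the Poincaré inequality in Theorem A.1. ∎

Now assume $\hat a_1>0$ and $\hat b:=b-\eta/3>N$. Let $A$ and $\lambda_\pm=\lambda_\pm(b)$ be as in the Introduction, with $b$ in place of $a_2$. Put
$$u=\hat a_1-N,\qquad v=\hat b-N,\qquad h(z)=u(z-1)+vz.$$
Then $A=u+v+2N$, and comparing coefficients gives
$$\Delta(z):=h(z)^2+4N(A-N)z(z-1)=A^2(z-\lambda_-)(z-\lambda_+).$$
Since $\Delta>0$ on $[1,\infty)$, we have $0\le\lambda_-<\lambda_+<1$. Let $\sigma(z)=\sqrt{\Delta(z)}$ for $z\ge1$. The ratio $\sigma(z)/z$ is nondecreasing, so
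$$vz\le\sigma(z)\le Az.\tag{2.4}$$
Formula (1.3) can be written as
$$\lambda_\pm=\frac{\hat a_1}{A}+\frac{N(\hat b-\hat a_1)\pm2\sqrt{\hat a_1\hat b\,N(A-N)}}{A^2}.\tag{2.5}$$
Using this and $u>-N$, we see that under (2.3)
$$\sigma(z)\ge h(z)\ge sz/4,\qquad\lambda_+\le3/4,\qquad|\lambda_\pm-\bar x|\le Cr.\tag{2.6}$$

For $z>1$ define
$$G=\sum_i\frac1{z-x_i},\qquad \zeta_z(x)=\frac{x(1-x)}{z-x},\qquad e_z(x)=\frac{x(1-x)}{(z-x)^2}+\frac{1-2x}{3(z-x)}.$$
The exponents of the Jacobi weight are $u-2\eta/3$ and $v-2\eta/3$. Moreover,
$$\zeta_z[x,y]=1-\frac{z(z-1)}{(z-x)(z-y)},\qquad e_z(x)=\zeta_z'(x)-\frac{2(1-2x)}{3(z-x)}.$$
Adding the diagonal terms to the double sum in (2.1), we obtain
$$D\zeta_z=n(A-N)-\theta z(z-1)G^2-hG+\eta\sum_ie_z(x_i).$$
Let $g=g(z)$ be the positive root of $\theta z(z-1)g^2+hg=n(A-N)$. Then $2\theta z(z-1)g+h=\sigma$, and $g=n/z+O(z^{-2})$ as $z\to\infty$. Thus
$$D\zeta_z=-\sigma\,(G-g)-\theta z(z-1)(G-g)^2+\eta\sum_ie_z(x_i).\tag{2.7}$$
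Applying (2.2) with $F=G-g$ gives
$$E\Big[(G-g)^2\big(\theta z(z-1)(G+g)+h\big)\Big]=E\sum_i\frac{x_i(1-x_i)}{(z-x_i)^3}+\eta\,E\Big[(G-g)\sum_ie_z(x_i)\Big].\tag{2.8}$$

**Lemma 2.2.** *Under (2.3), $\ z(z-1)\,E(G-g)^2\le Cr^2/z^2$ for all $z>1$.*

**Proof.** Since $G$ and $g$ are positive, (2.6) shows that the left side of (2.8) is at least $(sz/4)E(G-g)^2$. Also $|\sum_i e_z(x_i)|\le\frac43G\le\frac43(|G-g|+g)$. For large $C_0$, the last term of (2.8) is therefore at most
$$\frac{sz}{8}E(G-g)^2+\frac{Cg^2}{sz}.$$
Finally $g\le n(A-N)/h\le Cn/z$. It follows that
$$z(z-1)E(G-g)^2\le\frac8s\,E\sum_i\frac{(z-1)x_i(1-x_i)}{(z-x_i)^3}+\frac{Cn^2}{s^2z^2}.$$
We have $z-x\ge z-1$ and $z-x\ge z(1-x)$, so each summand is at most $x_i/(z^2(1-x_i))$. Now apply Lemma 2.1(i). ∎

**Lemma 2.3.** *Let $\phi_b(x)=\int_1^\infty e_z(x)\,\sigma(z)^{-1}dz$. Under (2.3), $\operatorname{Var}\sum_i\phi_b(x_i)\le Cr^4/s^2$.*

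**Proof.** We have
$$e_z'(x)=\frac{2x(1-x)}{(z-x)^3}+\frac{4(1-2x)}{3(z-x)^2}-\frac2{3(z-x)}.$$
Hence $|e_z'(x)|\le4z/(z-x)^2$, and
$$\int_1^\infty\frac{e_z'(x)}{z-x}\,dz=\frac{2x+2(1-2x)-2(1-x)}{3(1-x)^2}=0.$$
This cancellation is the reason for the shift by $\eta/3$. It allows us to replace $1/\sigma(z)$ by $1/\sigma(z)-1/(A(z-x))$ in the integral for $\phi_b'$. Since $\sigma(z)/A$ lies between $z-\lambda_+$ and $z-\lambda_-$,
$$\Big|\frac1{\sigma(z)}-\frac1{A(z-x)}\Big|\le\frac{\max_\pm|x-\lambda_\pm|}{\sigma(z)(z-x)} .$$
By (2.6),
$$|\phi_b'(x)|\le\frac{C(|x-\bar x|+r)}{s}\int_1^\infty\frac{dz}{(z-x)^3}\le\frac Cs\cdot\frac{|x-\bar x|+r}{(1-x)^2}.$$
Lemma 2.1(ii) completes the proof. ∎

## 3 The Approximation

Assume the hypotheses of Theorem 1. For $b\ge a_2$ define
$$J_b(x)=\int_1^\infty\frac{dz}{(z-x)\sigma(z)},\qquad \xi_b(x)=-x(1-x)J_b(x)=-\int_1^\infty\frac{\zeta_z(x)}{\sigma(z)}\,dz.$$
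Let $\Phi_b$ be the flow given by
$$\partial_b\Phi_b(x)=\xi_b(\Phi_b(x)),\qquad\Phi_{a_2}(x)=x,\qquad 0\le x<1.\tag{3.1}$$
In this section, $\lambda_\pm$ without an argument means $\lambda_\pm(a_2)$.

**Lemma 3.1.** *Each $\Phi_b$ is an increasing diffeomorphism of $(0,1)$, and $\Phi_b(\lambda_\pm)=\lambda_\pm(b)$. As $b\to\infty$, $2b\Phi_b$ converges locally in $C^1$ to an increasing diffeomorphism $T:(0,1)\to(0,\infty)$. This map satisfies (1.4), $T(\lambda_\pm)=\mu_\pm$, and*
$$2(\hat a_2-N)\log\frac1{1-x}\le T(x)\le2(\hat a_1+\hat a_2)\log\frac1{1-x}.\tag{3.2}$$

**Proof.** Let $t_b=-\log(1-\Phi_b(x))$. By (2.4) and the identity $\int_1^\infty\frac{x\,dz}{z(z-x)}=-\log(1-x)$,
$$-t_b/v\le\partial_bt_b\le-t_b/A .$$
So trajectories stay in $(0,1)$ in both time directions, and $\Phi_b$ is a diffeomorphism. Moreover $vt_b$ is nondecreasing, $At_b$ is nonincreasing, and $v/b,\,A/b\to1$. Hence $2b\Phi_b$ has a limit $T$ satisfying (3.2).

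Fix $n$ and $a_1$, and let $x$ range over a compact subset of $(0,1)$. Then $\Phi_b(x)=O(1/b)$. By (2.4), $\xi_b'(y)=-1/b+O(y/b+b^{-2})$ for $y\le1/2$. Therefore $\partial_b\log(b\Phi_b')=O(b^{-2})$. This gives the $C^1$ convergence and $T'>0$. By (3.2), $T$ is onto.

To identify $T$, put $q_b(x)=\Delta(x)/(x^2(1-x)^2)$. Direct differentiation gives $\partial_b\Delta(x)=2x(v-A(1-x))$. Since $\Delta$ is quadratic,
$$\Delta'(x)J_b(x)+2\Delta(x)J_b'(x)=-2\int_1^\infty\frac{d}{dz}\Big(\frac{\sigma(z)}{z-x}\Big)dz=2\Big(\frac v{1-x}-A\Big).$$
These two identities give $\partial_bq_b+\xi_bq_b'+2\xi_b'q_b=0$. Thus $q_b(\Phi_b)(\Phi_b')^2=q_{a_2}$.

In particular, $\Phi_b$ maps $\{q_{a_2}<0\}$ onto $\{q_b<0\}$, so $\Phi_b(\lambda_\pm)=\lambda_\pm(b)$. As $b\to\infty$, we have $2b\lambda_\pm(b)\to\mu_\pm$ and $\Delta(y/2b)\to\frac14(y-\mu_-)(y-\mu_+)$. Consequently $T(\lambda_\pm)=\mu_\pm$ and
$$\frac{(T-\mu_-)(T-\mu_+)}{4T^2}\,(T')^2=q_{a_2}.$$
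Taking absolute values and square roots, and integrating from $\lambda_+$, gives (1.4). The left side of (1.4) is strictly increasing in $T(x)$, so the solution is unique. ∎

**Lemma 3.2.** *Let $R_b=\partial_b\log f_b+D\xi_b$. Under (2.3), $E|R_b|\le Cna_1/s^3$.*

**Proof.** Up to additive constants,
$$\partial_b\log f_b=\sum_i\log(1-x_i)=-\int_1^\infty(G-g)\,dz.$$
Divide (2.7) by $-\sigma(z)$ and integrate over $z>1$. The term linear in $G-g$ cancels $\partial_b\log f_b$, leaving
$$R_b=Q-\eta\sum_i\phi_b(x_i)+\text{const},\qquad Q=\int_1^\infty\frac{\theta z(z-1)(G-g)^2}{\sigma(z)}\,dz\ge0 .$$
Both $\partial_b\log f_b$ and $D\xi_b$ have mean zero. Lemmas 2.2 and 2.3 and (2.6) therefore give
$$E|R_b|\le2EQ+|\eta|\Big(\operatorname{Var}\sum_i\phi_b(x_i)\Big)^{1/2}\le Cr^2/s.\qquad∎$$

**Proof of Theorem 1.** The assertions about $T$ are in Lemma 3.1. If $a_2<C_0n$, then $na_1/a_2^2\ge c$ and the bound is trivial. Otherwise (2.3) holds for all $b\ge a_2$.

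Put $k_b(\mathbf x)=f_b(\Phi_b\mathbf x)\prod_i\Phi_b'(x_i)$. By (3.1), $\partial_bk_b(\mathbf x)=k_b(\mathbf x)R_b(\Phi_b\mathbf x)$. A change of variables and Lemma 3.2 show that, for every $B>a_2$,
$$\int|k_B-f_{a_2}|\,d\mathbf x\le\int_{a_2}^B\frac{Cna_1}{(a_1+b)^3}\,db\le\frac{Cna_1}{a_2^2}.$$
The density of $2B$ times the Jacobi ensemble with parameters $(a_1,B)$ converges locally uniformly to the Laguerre density as $B\to\infty$. By Lemma 3.1, $k_B$ therefore converges pointwise to the density of $T^{-1}\mu$. Fatou's lemma finishes the proof, since the bijection $T$ preserves variation distance. ∎

**Remark 3.1.** The logarithmic derivative in $b$ of the density of $(2sx_1,\dots,2sx_n)$ is the centered version of $\sum_i\phi(x_i)$, where
$$\phi(x)=\log(1-x)+\frac{b-p}s\cdot\frac x{1-x},\qquad\phi'(x)=\frac{x-\bar x-2p/s}{(1-x)^2}.$$
Under (2.3), its mean absolute value is at most $Cr^2$ by Lemma 2.1(ii). Integrating over $b\ge a_2$ gives
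$$\|\mathcal L(2(a_1+a_2)\lambda)-\mathcal L(\mu)\|\le Cna_1/a_2.$$
This holds for all parameters, because it is trivial when (2.3) fails at $b=a_2$.

The next lemma shows that $T$ is nearly affine on the spectrum, and measures its distance from a Möbius map.

**Lemma 3.3.** *Let $n\to\infty$, $a_1\le a_2$ and $\varepsilon:=na_1/a_2^2\to0$. Put $d=\lambda_+-\lambda_-$.*

*(i) Uniformly on $[\lambda_--d,\lambda_++d]\cap(0,1)$,*
$$T'=\frac{\mu_+-\mu_-}{d}\,\big(1+O(\sqrt\varepsilon)\big).$$

*(ii) There is $\tau\in[c\varepsilon,C\varepsilon]$ such that, uniformly for $x,y\in(\lambda_-,\lambda_+)$,*
$$\log\frac{T'(x)T'(y)}{T[x,y]^2}=\tau\Big(\frac{x-y}{d}\Big)^2\big(1+O(\sqrt\varepsilon)\big).$$

**Proof.** Since $n^2/a_2^2\le C\varepsilon$, eventually (2.3) holds for all $b\ge a_2$. By (2.5), $d_b:=\lambda_+(b)-\lambda_-(b)\asymp r\le\sqrt\varepsilon$. On $[0,7/8]$,
$$0\le\xi_b''(x)=\int_1^\infty\frac{2z(z-1)}{(z-x)^3\sigma(z)}\,dz\le\frac Cs .$$
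Let $I$ be the interval in (i). As long as $\Phi_b(I)$ stays within distance $2d_b$ of $[\lambda_-(b),\lambda_+(b)]$, Lemma 3.1 gives, for $x\in I$,
$$\Big|\partial_b\log\frac{\Phi_b'(x)}{d_b}\Big|=\big|\xi_b'(\Phi_bx)-\xi_b[\lambda_-(b),\lambda_+(b)]\big|\le\frac{Cr}s .$$
The integral of $r/s$ over $b\ge a_2$ is at most $\sqrt\varepsilon$. Hence
$$\Phi_b'=(d_b/d)\big(1+O(\sqrt\varepsilon)\big)\quad\text{on }I.\tag{3.3}$$
This keeps $\Phi_b(I)$ within distance $3d_b/2$ of $[\lambda_-(b),\lambda_+(b)]$. By continuity, (3.3) holds for all $b$. Letting $b\to\infty$ proves (i).

For (ii), write $x_b=\Phi_bx$ and $y_b=\Phi_by$. The formula for $\zeta_z[x,y]$ gives
$$\partial_b\log\frac{\Phi_b'(x)\Phi_b'(y)}{\Phi_b[x,y]^2}=(x_b-y_b)^2\int_1^\infty\frac{z(z-1)\,dz}{\sigma(z)(z-x_b)^2(z-y_b)^2}.$$
The integral equals $W_b(1+O(r))$, where $W_b\asymp1/s$ is its value at $x_b=y_b=\lambda_+(b)$. Now use (3.3) and integrate in $b$. We obtain (ii) with $\tau=\int_{a_2}^\infty d_b^2W_b\,db\asymp\varepsilon$. ∎

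## 4 Proofs of Optimality and of the Edge Limits

Both parts of Theorem 2 are proved by contradiction, along a sequence with $n\to\infty$. Passing to a subsequence, we may assume $N/a\to\gamma\in[0,1]$. Put
$$X_i=\frac{\mu_i-2a}{2\sqrt{Na}}.$$
The weight of $X$ is $\omega(x)=(1+\sqrt{N/a}\,x)^{a-p}e^{-\sqrt{Na}\,x}$. By Theorem A.2, its empirical measure converges to a law with density $\rho_\gamma$. This density is at most $1$ on $[-1/2,\infty)$ and at least $1/8$ on $[0,1]$. All intervals below are fixed as $n\to\infty$.

**Lemma 4.1.** *Let $I\subset[0,1]$ be a closed interval of length $\ell$. There are increasing diffeomorphisms $\Psi_I$ of $\mathbb R$, depending on $n$, with $\Psi_I(x)\ge x$ everywhere and $\Psi_I(x)=x$ off $I$, such that for large $n$*
$$\|\mathcal L(\Psi_IX)-\mathcal L(X)\|\le10^{-3}.$$
*Moreover, $m_I:=\sum_i(\Psi_IX_i-X_i)\ge c\ell$ with probability tending to one. The constant $c$ does not depend on $I$.*

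**Proof.** Let $\phi\ge0$ be a fixed nonzero smooth bump, translated and dilated horizontally so that its support is $I$. Differentiating (2.1) gives
$$\sum_i\phi(x_i)\partial_iD\phi=D(\phi\phi')-\sum_i\phi'(x_i)^2-\theta\sum_{i\ne j}\phi[x_i,x_j]^2+\sum_i\phi(x_i)^2(\log\omega)''(x_i).$$
On $[0,1]$ we have $-(\log\omega)''\le N$. By (2.2) with $F=D\phi$ and Theorem A.2,
$$\limsup_n\frac{E(D\phi)^2}{n^2}\le\theta\iint\phi[x,y]^2\rho_\gamma(x)\rho_\gamma(y)\,dx\,dy+\theta\|\phi\|_\infty^2\le C .$$
The last bound is independent of $\ell$. Indeed, $\iint_{\mathbb R^2}\phi[x,y]^2dx\,dy$ is invariant under dilations, and $|\phi[x,y]|\le2\|\phi\|_\infty$ if either variable is below $-1/2$.

Let $\Psi_I$ be the flow of $\phi$ at time $t/n$. As in the proof of Theorem 1, the variation distance is at most $(t/n)E|D\phi|$. For a small $t=t(\beta)$ this is eventually below $10^{-3}$. Finally,
$$m_I=\frac tn\sum_i\phi(X_i)+O(1/n)\longrightarrow t\int\phi\,\rho_\gamma\,dx$$
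in probability, and the limit is at least a constant times $\ell$. ∎

Absorb the affine standardization into $H=H_n$. Suppose that $H$ is strictly increasing and
$$\delta:=\|\mathcal L(H\lambda)-\mathcal L(X)\|\to0 .$$
Let $S(x)=\sup\{t:H(t)\le x\}$, with $\sup\emptyset=0$. Then $S$ is nondecreasing and $S\circ H$ is the identity.

For a nondecreasing function $F$, let $\nu_I^F$ be the sum, over $X_i\in I$, of Lebesgue measure on $[F(X_i),F(\Psi_IX_i)]$. Let $m_I^F$ be its total mass. For disjoint intervals $I,I'$, put
$$K^F(I,I')=\iint\frac{\nu_I^F(dx)\,\nu_{I'}^F(dy)}{(x-y)^2}.$$
We omit the superscript when $F$ is the identity.

**Lemma 4.2.** *Let $I,I'\subset[0,1]$ be disjoint closed intervals of length $\ell$. For large $n$, with probability at least $0.95$, both $m_I$ and $m_{I'}$ are at least $c\ell$, and*
$$\big|\log\big(K^S(I,I')/K(I,I')\big)\big|\le C\delta/\ell^2 .$$

**Proof.** Let $\varpi$ be the image of Lebesgue measure on $(0,1)$ under $H$. The law of $H\lambda$ is $f_{a_2}(S\mathbf x)\,\varpi^{\otimes n}(d\mathbf x)$. The density of its absolutely continuous part, divided by the density of $X$, has the form
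$$L(\mathbf x)=\prod_{i<j}S[x_i,x_j]^\beta\prod_iw(x_i)$$
for some finite Borel function $w\ge0$. Also $E|L(X)-1|\le\delta$.

By Markov's inequality and Lemma 4.1, with probability at least $0.96$ we have $|L-1|\le200\delta$ at all four points $X$, $\Psi_IX$, $\Psi_{I'}X$ and $\Psi_I\Psi_{I'}X$. In the ratio
$$\frac{L(\Psi_I\Psi_{I'}X)\,L(X)}{L(\Psi_IX)\,L(\Psi_{I'}X)},$$
every factor cancels except those from pairs with one point in $I$ and the other in $I'$. For $x\le x'<y\le y'$,
$$\log\frac{(y'-x')(y-x)}{(y-x')(y'-x)}=\int_x^{x'}\!\!\int_y^{y'}\frac{dt'\,dt}{(t-t')^2}.$$
So the logarithm of the ratio equals $\beta(K^S-K)$, and $|K^S-K|\le C\delta$. The lemma follows because $K\ge m_Im_{I'}\ge c\ell^2$ with probability tending to one. ∎

Given four disjoint intervals $I_1,\dots,I_4$, we apply Lemma 4.2 to the pairs $(1,3),(2,4),(1,4),(2,3)$. With probability at least $0.8$, its conclusions hold for all four pairs, and then
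$$\log\frac{K^S(I_1,I_3)K^S(I_2,I_4)}{K^S(I_1,I_4)K^S(I_2,I_3)}-\log\frac{K(I_1,I_3)K(I_2,I_4)}{K(I_1,I_4)K(I_2,I_3)}=O(\delta/\ell^2).\tag{4.1}$$

**Proof of Theorem 2(ii).** Suppose $\delta\to0$ along a subsequence. Replacing $\lambda$ by $1-\lambda$ if necessary, we may take $H$ increasing. We may also assume that $a_1/N$ and $a_2/N$ converge. Let $\rho_W$ be the Wachter density in Theorem A.2, and let $F_W,F_\gamma$ be the distribution functions of $\rho_W,\rho_\gamma$.

Almost surely, $\#\{i:H(\lambda_i)\le x\}=\#\{i:\lambda_i\le S(x)\}$. Theorem A.2 and $\delta\to0$ thus give $F_W(S(x))\to F_\gamma(x)$. Hence $S\to S_\infty:=F_W^{-1}\circ F_\gamma$ uniformly on $[0,1]$. The limit is smooth and strictly increasing there.

Fix $0<z_1<z_2<z_3<z_4<1$, and let $I_k$ have center $z_k$ and small length $\ell$. Then
$$K(I_j,I_k)=\frac{m_{I_j}m_{I_k}(1+O(\ell))}{(z_j-z_k)^2},\qquad K^S(I_j,I_k)=\frac{m^S_{I_j}m^S_{I_k}(1+O(\ell)+o(1))}{(S_\infty(z_j)-S_\infty(z_k))^2},$$
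with constants depending on the $z_k$ and on $S_\infty$. All masses cancel in (4.1). Letting $n\to\infty$ and then $\ell\to0$, we find that $S_\infty$ preserves cross-ratios. It is therefore a Möbius map on $(0,1)$.

The relation
$$\rho_W(S_\infty(x))^2S_\infty'(x)^2=\rho_\gamma(x)^2$$
now extends to an identity of rational functions. Its left side is a polynomial of degree at most two divided by $(l_1l_2l_3)^2$. Here $l_1,l_2,l_3$ are pairwise nonproportional affine functions, corresponding to the preimages of $0,1,\infty$. At most one of them is constant, so the left side tends to zero at infinity. The right side is
$$\frac{4-(x-\sqrt\gamma)^2}{4\pi^2(1+\sqrt\gamma x)^2},$$
which does not. This is a contradiction. ∎

**Proof of Theorem 2(i).** Put $\varepsilon=na_1/a_2^2\le n/a_2\le C$. If the assertion fails, there is a sequence with $n\to\infty$ and $\delta=o(\varepsilon)$. By part (ii), $n/a_2\to0$, so $\varepsilon\to0$.

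Let $T_0=(T-2a_1)/(2\sqrt{Na_1})$, extended to $[0,1]$ by its limits. Put $S_0=T_0^{-1}$ and $U=T_0\circ S$. Then $U$ is nondecreasing and $U\circ H=T_0$. Theorem 1 gives
$$\|\mathcal L(UX)-\mathcal L(X)\|\le\delta+C\varepsilon\le C'\varepsilon .\tag{4.2}$$
Since $T_0(\lambda_\pm)\to\sqrt\gamma\pm2$, Lemma 3.3 gives, uniformly for $x,y\in[-1/2,3/2]$,
$$\kappa(x,y):=\log\frac{S_0'(x)S_0'(y)}{S_0[x,y]^2}=-\frac\tau{16}(x-y)^2+o(\varepsilon).\tag{4.3}$$

*Step 1: $U$ moves the points very little in total.* We use the Kantorovich potential
$$\psi(x)=\int_{-\infty}^x\operatorname{sign}(U(t)-t)\,\mathbf 1_{[-1/2,3/2]}(t)\,dt .$$
By monotonicity, $U(t)-t$ has the same sign as $U(x)-x$ for all $t$ strictly between $x$ and $U(x)$. So $\psi(Ux)-\psi(x)$ is the length of the part of $[-1/2,3/2]$ lying between $x$ and $Ux$. It is nonnegative, and it is at least $\min(|Ux-x|,1/2)$ for $x\in[0,1]$.

Put
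$$Y=\sum_i\psi(X_i)-E\sum_i\psi(X_i),\qquad\Gamma=\sum_i\big(\psi(UX_i)-\psi(X_i)\big)\ge0.$$
By Theorem A.1, $EY^2\le1/\theta$. By (4.2),
$$E\big[\arctan(Y+\Gamma)-\arctan Y\big]\le C\varepsilon .$$
For fixed $M,B>0$ and large $n$, the expression in brackets is at least $B\varepsilon/(1+(M+1)^2)$ on the event $\{|Y|\le M,\ \Gamma>B\varepsilon\}$. Hence
$$P(\Gamma>B\varepsilon)\le\frac1{\theta M^2}+\frac{C(1+(M+1)^2)}B\le0.01,$$
if we first choose $M$, and then $B$, large depending only on $\beta$.

*Step 2: choice of intervals.* Divide each of $[0,\frac17]$, $[\frac27,\frac37]$, $[\frac47,\frac57]$, $[\frac67,1]$ into intervals of a small common length $\ell$. Let $\Gamma_I$ be the part of $\Gamma$ coming from points in $I$. Each of the four groups contains an interval $I$ with
$$E[\Gamma_I;\ \Gamma\le B\varepsilon]\le7B\ell\varepsilon,\qquad\text{and so}\qquad P(\Gamma_I>700B\ell\varepsilon)\le0.02.$$
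Along a subsequence these intervals do not depend on $n$. Call them $I_1,\dots,I_4$, with centers $z_1,\dots,z_4$. By Lemma 4.1, the same event evaluated at $\Psi_IX$ has probability at most $0.03$.

With probability at least $0.6$, the conclusions of Lemma 4.2 for our four pairs therefore hold together with
$$\sum_{X_i\in I}\big(|UX_i-X_i|+|U\Psi_IX_i-\Psi_IX_i|\big)\le C\ell\varepsilon\qquad\text{for }I=I_1,\dots,I_4 .$$
Fix such an outcome. Moving the endpoints of an interval changes its indicator, in $L^1$, by at most their total displacement. Since $m_I\ge c\ell$, the signed measure $\nu_I^U-\nu_I$ has total variation at most $C\varepsilon m_I$. In particular,
$$\varrho_I:=(m_I^U-m_I)/m_I=O(\varepsilon).$$
For large $n$, both measures are supported within distance $\ell$ of $I$. The constants here and below do not depend on $\ell$.

*Step 3: comparison of cross-ratios.* Since $S=S_0\circ U$, a change of variables gives
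$$K^S(I_j,I_k)=\iint\frac{e^{\kappa(x,y)}}{(x-y)^2}\,\nu^U_{I_j}(dx)\,\nu^U_{I_k}(dy).$$
On the supports, $(x-y)^{-2}=(z_j-z_k)^{-2}(1+O(\ell))$. Write $\nu^U=\nu+(\nu^U-\nu)$ in each variable. Step 2 then yields
$$K^U(I_j,I_k)=K(I_j,I_k)\big(1+\varrho_{I_j}+\varrho_{I_k}+O(\ell\varepsilon)+O(\varepsilon^2)\big).$$
Together with (4.3) and the positivity of the measures, this gives
$$\log\frac{K^S(I_j,I_k)}{K(I_j,I_k)}=\varrho_{I_j}+\varrho_{I_k}-\frac\tau{16}(z_j-z_k)^2+O(\ell\varepsilon)+o(\varepsilon).$$
Substitute this into (4.1). The terms $\varrho_I$ cancel, and $\delta=o(\varepsilon)$, so
$$\frac\tau8\,(z_2-z_1)(z_4-z_3)\le C\ell\varepsilon+o(\varepsilon).$$
Both differences are at least $1/7$, and $\tau\ge c\varepsilon$. For sufficiently small $\ell$ this is a contradiction. ∎

**Proof of Theorem 3.** Here $\varepsilon\le n/a_2\to0$. By Theorem 1, the limits in Theorem A.3 remain valid with $T(\lambda_i)$ in place of $\mu_i$.

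Let $\tilde\alpha_\pm$ be the scalings in Theorem A.3. Since $\hat a_1/\theta=m+O(1)$,
$$\tilde\alpha_\pm\big|\mu_\pm/\beta-(\sqrt m\pm\sqrt n)^2\big|\le C\big(m\pm\sqrt{mn}\big)^{-1/3}\to0 .$$
For the lower sign we used $m-\sqrt{mn}\ge(m-n)/2\to\infty$. So the centering may be changed to $\mu_\pm/\beta$.

Next, $(\mu_+-\mu_-)/\beta\sim4\sqrt{mn}$ and $\alpha_\pm d=4\sqrt{mn}\,\tilde\alpha_\pm\ge cn^{2/3}$. Lemma 3.3(i) and $T(\lambda_\pm)=\mu_\pm$ therefore show that
$$\frac{\tilde\alpha_\pm}\beta\Big(T\big(\lambda_\pm+x/\alpha_\pm\big)-\mu_\pm\Big)=x+o(1),$$
uniformly on bounded subsets of the domain. The left side is increasing in $x$. Hence the point processes in Theorem 3 have the same limits as those in Theorem A.3. ∎

## 5 Appendix

The first result follows from the spectral theory of generalized Jacobi polynomials [1, 14]. See [4] for the same argument in the Hermite case.

**Theorem A.1.** *Let $\lambda$ have density (1.1). If $\phi$ is locally Lipschitz on $[0,1)$, then*
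$$\operatorname{Var}\sum_i\phi(\lambda_i)\le\frac1{a_1+a_2}\,E\sum_i\lambda_i(1-\lambda_i)\phi'(\lambda_i)^2 .$$
*If $X$ is as in Section 4 and $\psi$ is bounded and 1-Lipschitz, then $\operatorname{Var}\sum_i\psi(X_i)\le1/\theta$.*

**Proof.** Let $f$ be the Jacobi density and $s=a_1+a_2$. The operator
$$\mathcal AF=-f^{-1}\sum_i\partial_i\big(x_i(1-x_i)f\,\partial_iF\big)$$
is symmetric in $L^2(f)$ on the symmetric polynomials, and it does not raise degree. It is triangular on the monomial symmetric polynomials, ordered by degree and then by dominance. The diagonal entry for the partition $k_1\ge\dots\ge k_n$ is
$$\sum_ik_i\big(k_i-1+s-\beta(i-1)\big).$$
For a nonzero partition, every term is nonnegative and the first is at least $s$. This proves the inequality for polynomial $\phi$. Bounded approximation of $\phi'$ extends it to Lipschitz $\phi$. Truncation of $\phi'$ and Fatou's lemma give the general case.

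The identity $E\mathcal A\sum_i x_i=0$ gives $E\sum_i\lambda_i=na_1/s$. Take $a_1=a$ and $\phi(x)=\psi((sx-a)/\sqrt{Na})$. The right side of the inequality is then at most $1/\theta$. Letting $a_2\to\infty$ and using Scheffé's lemma proves the second assertion. ∎

**Theorem A.2.** *Let $n\to\infty$.*

*(i) If $N/a\to\gamma\in[0,1]$, the empirical measure of $X$ converges weakly in probability to the law with density*
$$\rho_\gamma(x)=\frac{\sqrt{(4-(x-\sqrt\gamma)^2)_+}}{2\pi(1+\sqrt\gamma\,x)} .$$

*(ii) If $a_i/N\to\gamma_i\in[1,\infty)$ for $i=1,2$, the empirical measure of $\lambda$ converges weakly in probability to the law with density*
$$\rho_W(x)=\frac{(\gamma_1+\gamma_2)\sqrt{((x-t_-)(t_+-x))_+}}{2\pi x(1-x)},\qquad t_\pm=\lim\lambda_\pm .$$

These are the Marchenko–Pastur, semicircle and Wachter laws; see [5, 11] for (i) and [6, 8] for (ii). They can also be checked from Section 2, including the boundary values of the parameters.

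For (i), take $\xi(x)=(1+\sqrt{N/a}\,x)/(z-x)$ with $\operatorname{Im}z>0$ in (2.2), and use Theorem A.1. The Stieltjes transform $\mathsf g$ of any limit point solves $(1+\sqrt\gamma z)\mathsf g^2-(z+\sqrt\gamma)\mathsf g+1=0$. For (ii), the identity (2.8) requires only $A>N$. It gives $E(G-g)^2=O(1)$ for each $z\ge2$, and $g/n$ converges to the Stieltjes transform of $\rho_W$.

**Theorem A.3** ([18] for the upper edge, [15] for the lower edge). *Let $\mu$ have density (1.2). Put $m=a/\theta$ and $\tilde\alpha_\pm=(mn)^{1/6}|\sqrt m\pm\sqrt n|^{-4/3}$. As $n\to\infty$, the point process*
$$\big\{\tilde\alpha_+\big((\sqrt m+\sqrt n)^2-\mu_i/\beta\big)\big\}$$
*converges in distribution to $\mathrm{Airy}_\beta$. If $m-n\to\infty$, so does $\{\tilde\alpha_-(\mu_i/\beta-(\sqrt m-\sqrt n)^2)\}$.*

## References

[1] T. H. Baker and P. J. Forrester. The Calogero–Sutherland model and generalized classical polynomials. *Comm. Math. Phys.* 188 (1997).

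[2] M. S. Bartlett. Further aspects of the theory of multiple regression. *Proc. Cambridge Philos. Soc.* 34 (1938).

[3] F. Bekerman, A. Figalli and A. Guionnet. Transport maps for β-matrix models and universality. *Comm. Math. Phys.* 338 (2015).

[4] D. Chafaï and J. Lehec. On Poincaré and logarithmic Sobolev inequalities for a class of singular Gibbs measures. arXiv:1805.00708.

[5] H. Dette and L. A. Imhof. Uniform approximation of eigenvalues in Laguerre and Hermite β-ensembles by roots of orthogonal polynomials. *Trans. Amer. Math. Soc.* 359 (2007).

[6] H. Dette and J. Nagel. Some asymptotic properties of the spectrum of the Jacobi ensemble. *SIAM J. Math. Anal.* 41 (2009).

[7] G. Didier, A. Gkogkou, J. Lopez Santander and K. D. T-R McLaughlin. On the asymptotic distribution of the largest eigenvalue of unbalanced complex Jacobi ensembles. arXiv:2611.00577.

[8] I. Dumitriu and E. Paquette. Global fluctuations for linear statistics of β-Jacobi ensembles. *Random Matrices Theory Appl.* 1 (2012).

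[9] P. J. Forrester. *Log-Gases and Random Matrices.* Princeton University Press, 2010.

[10] D. Holcomb and G. R. Moreno Flores. Edge scaling of the β-Jacobi ensemble. *J. Stat. Phys.* 149 (2012).

[11] T. Jiang. Limit theorems for beta-Jacobi ensembles. *Bernoulli* 19 (2013); arXiv:0911.2262.

[12] T. Jiang and Y. Ma. Distances between random orthogonal matrices and independent normals. *Trans. Amer. Math. Soc.* 372 (2019).

[13] K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. *Duke Math. J.* 91 (1998).

[14] M. Lassalle. Polynômes de Jacobi généralisés. *C. R. Acad. Sci. Paris Sér. I* 312 (1991).

[15] Y. Li, B. Valkó and J. Xu. Soft edge limit of the Laguerre beta-ensemble at the lower edge. arXiv:2607.08536.

[16] Y. Ma and X. Shen. Approximation of beta-Jacobi ensembles by beta-Laguerre ensembles. arXiv:1807.03446.

[17] J. Nagel. Nonstandard limit theorems and large deviations for the Jacobi beta ensemble. arXiv:1308.3097.

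[18] J. Ramírez, B. Rider and B. Virág. Beta ensembles, stochastic Airy spectrum, and a diffusion. *J. Amer. Math. Soc.* 24 (2011).

[19] M. Shcherbina. Change of variables as a method to study general β-models: bulk universality. *J. Math. Phys.* 55 (2014).
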